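# Optimal approximation factors and exponential bounds for aggregation of value functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The value function of a Markov reward process with discount factor $\gamma$ is to be estimated from $n$ independent transitions, with the help of $M$ arbitrary candidate functions. For linear classes and stationary sampling, temporal difference learning comes within a factor $(1-\gamma^2)^{-1/2}$ of the best approximation. We prove that a penalized procedure derived from $Q$-aggregation achieves this factor for every dictionary, with no Bellman completeness assumption. With probability $1-e^{-x}$, the remainder is of order $\sqrt{(\log M+x)/(n(1-\gamma)^3)}$. The factor is exactly optimal, and the remainder is optimal in $n$, $M$, $x$ and $\gamma$. For estimators that must return a candidate, the optimal factor is exactly $\sqrt{(1+\gamma)/(1-\gamma)}$. We also determine both factors under distribution shift, and the amount of shift at which they become infinite.

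## 1. Introduction

A Markov reward process on a measurable space $\mathcal X$ produces, from a state $X$, a reward $R\in[-1,1]$ and a next state $X'$. Write $Pg(s)=\mathbb E[g(X')\mid X=s]$ and $r(s)=\mathbb E[R\mid X=s]$. For a known $\gamma\in(0,1)$, the value function $V$ is the bounded solution of
$$AV=r,\qquad A=I-\gamma P. \tag{1.1}$$
It is bounded by the horizon $H=1/(1-\gamma)$. We observe $n$ independent transitions $(X_i,R_i,X_i')$ with $X_i\sim\mu$. Both the process and $\mu$ are unknown. The norm and inner product of $L^2(\mu)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

For a known $c\ge1$, let $\mathcal P_c$ be the set of models in which the law of $X'$ is at most $c\mu$. In these models, Jensen's inequality gives
$$\gamma\|Pg\|\le\kappa\|g\|,\qquad \kappa=\gamma\sqrt c. \tag{1.2}$$
The case $c=1$ is that of a stationary $\mu$, the usual on-policy setting. Sampling from a discounted occupancy measure is covered by $c=1/\gamma$. Conditions of this type are used for linear classes in [23].

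Let $f_1,\dots,f_M$ be deterministic functions bounded by $H$, with $M\ge2$. We look for an estimator $\hat f$ such that, with probability at least $1-e^{-x}$,
$$\|\hat f-V\|\le\alpha\min_{j}\|f_j-V\|+\delta_{n,M}(x). \tag{1.3}$$
The remainder $\delta_{n,M}(x)$ must not depend on the state space. The number $\alpha$ is called the approximation factor. In regression one can take $\alpha=1$, by comparing empirical risks. Here the transitions provide no empirical counterpart of $\|f_j-V\|^2-\|f_k-V\|^2$.

For a linear class and $c=1$, Tsitsiklis and Van Roy [20, 21] proved that temporal difference (TD) learning converges to a function with approximation factor $(1-\gamma^2)^{-1/2}$. They also showed that TD can diverge on a nonlinear class. Mou, Pananjady and Wainwright [16] and Amortila, Jiang and Szepesvári [1] determined optimal $L^2$ factors for linear classes, up to numerical constants.

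For nonlinear classes, the standard bounds [2, 17] involve the error made in approximating the Bellman images $r+\gamma Pf_j$. This error can be large even when $V$ is in the dictionary. Xie and Jiang [24] removed it under a pointwise bound on the transition kernel, with an approximation error in sup-norm and a remainder of order $n^{-1/4}$. Tournaments between candidates were developed further by Liu et al. [14] and by van der Laan, Syrgkanis and Kallus [22]. We do not compare remainder terms with those two papers, but Theorem 2.1 below limits every rule that returns one of the candidates.

The problem we address is to find the best $\alpha$ in (1.3) for a general dictionary, and the best remainder that goes with it. To our knowledge it was open, even for $c=1$. Our results are as follows.

- For $\kappa<1$, the optimal factor is exactly $(1-\kappa^2)^{-1/2}$. It is attained by convex programming, with a remainder of order $\sqrt{(\log M+x)/n}$. For $\kappa\ge1$, no finite factor is possible (Theorems 3.1 and 3.3).
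- Among selectors, the optimal factor is exactly $\sqrt{(1+\kappa)/(1-\kappa)}$, which is $1+\kappa$ times larger (Theorems 2.1 and 3.2).
- For $c=1$, both procedures have a remainder of order $\sqrt{H^3(\log M+x)/n}$. No estimator does better, even when $V$ is in the dictionary (Theorem 3.4). The cubic power of $H$ was known for tabular and kernel models [3, 9].

The method comes from $Q$-aggregation [8, 13, 19], as analyzed by Bellec [4] for density estimation. That analysis relaxes selection to the simplex and adds a variance penalty. It then bounds the stochastic error at the vertices, where the penalty and strong convexity offset the variance term in Bernstein's inequality. We keep these steps. Since there is no risk to minimize, we replace minimization by a zero-sum game and strong convexity by strong monotonicity of $A$.

Other ingredients also have precedents. Bertsekas [5] treats TD on convex sets as a variational inequality. The quadratic form $\langle Ag,g\rangle$ is used to analyze TD in [15, 18, 20]. Our lower bounds on the factors use state aliasing and a very large state space, as in [1, 10, 16]. A gap between the factors of selectors and of general estimators is known for density estimation in total variation [7].

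Section 2 shows the limits of selectors and of two classical methods. Section 3 presents the procedure and the matching lower bounds. Section 4 collects the minimax statements, and Section 5 contains the remaining proofs.

## 2. Sub-optimality of selectors, fitted value iteration and TD over the convex hull

### 2.1. Selectors

A selector is an estimator $f_{\hat J}$, where $\hat J\in\{1,\dots,M\}$ depends on the data. All our lower bounds allow randomized estimators.

**Theorem 2.1 (Lower bound for selectors).** *Let $\kappa<1$ and $0<\alpha<\sqrt{(1+\kappa)/(1-\kappa)}$. There is $\delta>0$, depending only on $\alpha,\gamma,c$, with the following property. For every $n$, there are a finite state space and a dictionary $\{f_1,f_2\}$ such that*
$$\inf_{\hat J}\sup_{\mathcal P_c}\mathbb P\Big(\|f_{\hat J}-V\|\ge\alpha\min_{j=1,2}\|f_j-V\|+\delta\Big)\ge\frac25 .$$

The proof is in Section 5.5. In density estimation with the $L^2$ loss, selectors lose only in the remainder [4]. Here they lose in the leading constant.

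### 2.2. Fitted value iteration

Fitted value iteration repeatedly replaces $f$ by the candidate closest to $r+\gamma Pf$. It can fail with exact knowledge of the model. Take one state, zero reward, $\gamma>1/2$ and the dictionary $\{0,1\}$. Then $V=0$ is a candidate, but the iteration started at $1$ stays at $1$.

### 2.3. TD over the convex hull

Let $\Lambda^M$ be the probability simplex in $\mathbb R^M$. For $\theta\in\Lambda^M$, put $f_\theta=\sum_k\theta_kf_k$ and
$$\Phi_j(\theta)=\langle A(f_\theta-V),\,f_\theta-f_j\rangle. \tag{2.1}$$
The TD solution on the convex hull is defined by $\Phi_j(\theta)\le0$ for all $j$. It has factor $(1-\kappa^2)^{-1/2}$, by Lemma 5.1(ii) below.

Its empirical version, however, pays for the size of the hull. In the limiting case $\gamma=0$ it is least squares over the hull, whose squared error can be of order $n^{-1/2}$ for a dictionary of size about $\sqrt n$ [12]. The penalty of the next section removes this cost without changing the factor.

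## 3. Optimal bounds for a penalized temporal difference procedure

### 3.1. From strong monotonicity to an oracle inequality

Assume $\kappa<1$. By (1.2), the formula $\|g\|_A^2=\langle Ag,g\rangle$ defines a Hilbert norm, with $\|g\|_A^2\ge(1-\kappa)\|g\|^2$. Define
$$L_{jk}=\langle Af_j-r,\,f_k-f_j\rangle,\qquad T_{jk}=\tfrac12(L_{jk}-L_{kj}),\qquad d_{jk}=\|f_j-f_k\|_A.$$
Then $L_{jk}+L_{kj}=-d_{jk}^2$. The bias-variance decomposition, valid for any Hilbert norm, reads
$$\|f_\theta-f_j\|_A^2=\sum_k\theta_kd_{jk}^2-\frac12\sum_{k,l}\theta_k\theta_ld_{kl}^2. \tag{3.1}$$
Since $\Phi_j(\theta)=\sum_k\theta_kL_{jk}+\|f_\theta-f_j\|_A^2$, it follows that
$$\Phi_j(\theta)=\sum_k\theta_k\Big(T_{jk}+\frac12d_{jk}^2\Big)-\frac12\sum_{k,l}\theta_k\theta_ld_{kl}^2. \tag{3.2}$$
Only the matrix $L$ therefore needs to be estimated.

Let $\mathbb E_n$ denote the average over the sample. With $g=f_k-f_j$, set
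$$\hat L_{jk}=\begin{cases}\mathbb E_n\big[(f_j(X)-R-\gamma f_j(X'))\,g(X)\big],&c>1,\\[2pt] \mathbb E_n\big[f_j(X')\,(g(X')-\gamma g(X))-R\,g(X)\big],&c=1.\end{cases} \tag{3.3}$$
The first line is the usual TD statistic. The second uses stationarity to move the temporal difference from $f_j$ to $g$. This saves a factor $H$ in the variance bound.

Fix $x>0$. Let $b=H$ if $c=1$ and $b=H/\sqrt{1-\kappa}$ if $c>1$. Put
$$u=x+\log(3M^2),\qquad\tau=b\sqrt{8u/n},\qquad\lambda=15\tau .$$
The estimator is built in two steps, with all choices made measurably.

*Step 1.* Find $z_1,\dots,z_M\in\mathbb R^M$ whose Euclidean distances $\hat d_{jk}=|z_j-z_k|$ satisfy
$$\big|\hat d_{jk}^2+\hat L_{jk}+\hat L_{kj}\big|\le2\tau\hat d_{jk}+\tau^2\qquad\text{for all }j,k. \tag{3.4}$$
Each constraint confines $\hat d_{jk}^2$ to an interval, so this is a semidefinite feasibility problem in the Gram matrix. If it has no solution, return $f_1$.

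*Step 2.* Let $\hat T_{jk}=(\hat L_{jk}-\hat L_{kj})/2$, and define $\hat\Phi_j$ by (3.2) with $\hat T,\hat d$ in place of $T,d$. Let $\varphi(t)=\frac12\big(t^2-(t-\lambda)_+^2\big)$ be Huber's function, and let $z_\theta=\sum_k\theta_kz_k$. Define
$$\operatorname{pen}_j(\theta)=\sum_k\theta_k\varphi(\hat d_{jk})-2\varphi(|z_\theta-z_j|), \tag{3.5}$$
$$\hat\theta\in\operatorname*{argmin}_{\theta\in\Lambda^M}\ \max_j\big\{\hat\Phi_j(\theta)+\operatorname{pen}_j(\theta)\big\},\qquad\hat f=f_{\hat\theta}. \tag{3.6}$$

To see the link with $Q$-aggregation, take $\gamma=0$, use the exact $T$ and $d$, and replace $\varphi(t)$ by $t^2/4$. The inequalities $\Phi_j+\operatorname{pen}_j\le0$ are then the first-order conditions for minimizing
$$\|f_\theta-V\|^2+\frac12\sum_k\theta_k\|f_k-f_\theta\|^2,$$
which is the population criterion of [4]. For $\gamma>0$, a quadratic $\varphi$ would increase the leading constant in our bound. This is why $\varphi$ is made linear above the noise level.

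**Theorem 3.1.** *Let $\kappa<1$. For every model in $\mathcal P_c$, with probability at least $1-e^{-x}$,*
$$\|\hat f-V\|\le\frac1{\sqrt{1-\kappa^2}}\left(\min_j\|f_j-V\|+170\,b\sqrt{\frac{x+\log(3M^2)}n}\right).$$
*In particular, for $c=1$,*
$$\|\hat f-V\|\le\frac{\min_j\|f_j-V\|}{\sqrt{1-\gamma^2}}+170\sqrt{\frac{x+\log(3M^2)}{n(1-\gamma)^3}}.$$

The next proposition takes the place of the first-order optimality condition. It is proved in Section 5.3.

**Proposition 3.1 (Value of the game).** *The objective in (3.6) is convex, and $\hat\Phi_j(\hat\theta)+\operatorname{pen}_j(\hat\theta)\le0$ for every $j$.*

*Proof of Theorem 3.1.* We work on the event
$$\Omega=\big\{|\hat L_{jk}-L_{jk}|\le\tau d_{jk}+\tau^2/2\ \text{ for all }j,k\big\}.$$
By Proposition 5.1, it has probability at least $1-\frac23e^{-x}$. On $\Omega$, an isometric copy in $\mathbb R^M$ of the dictionary equipped with $\|\cdot\|_A$ satisfies (3.4). Step 1 therefore has a solution, and every solution satisfies
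$$|\hat d_{kl}^2-d_{kl}^2|\le2\tau(\hat d_{kl}+d_{kl})+2\tau^2.$$
This forces $|\hat d_{kl}-d_{kl}|\le3\tau$, since otherwise the left side would exceed $2\tau(\hat d_{kl}+d_{kl})+3\tau^2$. Consequently,
$$|\hat d_{kl}^2-d_{kl}^2|\le4\tau\hat d_{kl}+8\tau^2,\qquad|\hat T_{kl}-T_{kl}|\le\tau\hat d_{kl}+4\tau^2. \tag{3.7}$$

Let $j$ minimize $\|f_j-V\|$, and write
$$\rho=\|f_j-V\|,\qquad t=\|\hat f-f_j\|_A,\qquad\hat t=|z_{\hat\theta}-z_j|,\qquad m=\sum_k\hat\theta_k\hat d_{jk}.$$
The triangle inequality gives $\sum_{k,l}\hat\theta_k\hat\theta_l\hat d_{kl}\le2m$. Inserting (3.7) in (3.1) and (3.2), we obtain
$$|\hat t^2-t^2|\le8\tau m+12\tau^2,\qquad\Phi_j(\hat\theta)\le\hat\Phi_j(\hat\theta)+7\tau m+12\tau^2. \tag{3.8}$$
The first inequality implies
$$2\lambda\hat t\le2\lambda t+2\lambda\sqrt{8\tau m+12\tau^2}\le2\lambda t+\lambda^2+8\tau m+12\tau^2. \tag{3.9}$$

For $s\ge0$ we have $\lambda s-\lambda^2/2\le\varphi(s)\le\lambda s$. Proposition 3.1 thus yields
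$$\hat\Phi_j(\hat\theta)\le2\lambda\hat t-\lambda m+\lambda^2/2.$$
Combine this with (3.8) and (3.9). Because $\lambda=15\tau$, the penalty cancels all the terms in $m$, and
$$\Phi_j(\hat\theta)\le2\lambda t+\tfrac32\lambda^2+24\tau^2\le2\lambda t+2\lambda^2. \tag{3.10}$$

Strong monotonicity now bounds $t$. Let $g=\hat f-f_j$, and let $A^*$ be the adjoint of $A$ in $L^2(\mu)$. Since $\|g-A^*g\|\le\kappa\|g\|$, Lemma 5.1(i) gives $\|A^*g\|^2\le2t^2$. Hence
$$\Phi_j(\hat\theta)=t^2+\langle f_j-V,A^*g\rangle\ge t^2-\sqrt2\,\rho t.$$
Together with (3.10), this gives $t\le\sqrt2\rho+3\lambda$, and therefore
$$\Phi_j(\hat\theta)\le2\sqrt2\,\lambda\rho+8\lambda^2. \tag{3.11}$$

Finally, apply Lemma 5.1(ii) with $e=\hat f-V$, $v=Ae$ and $a=f_j-V$:
$$(1-\kappa^2)\|\hat f-V\|^2\le\rho^2+2\Phi_j(\hat\theta)\le(\rho+4\lambda)^2.$$
The theorem follows because $4\lambda\le170\,b\sqrt{u/n}$. $\square$

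### 3.2. An optimal selector

One damped step of fitted value iteration, started at the aggregate, attains the bound of Theorem 2.1. Using the same sample, define
$$Y^\theta=\frac{\kappa f_\theta(X)+R+\gamma f_\theta(X')}{1+\kappa},\qquad\hat J\in\operatorname*{argmin}_k\ \mathbb E_n\big[(f_k(X)-Y^{\hat\theta})^2\big]. \tag{3.12}$$

**Theorem 3.2.** *Let $\kappa<1$. For every model in $\mathcal P_c$, with probability at least $1-e^{-x}$,*
$$\|f_{\hat J}-V\|\le\sqrt{\frac{1+\kappa}{1-\kappa}}\left(\min_j\|f_j-V\|+213\,b\sqrt{\frac{x+\log(3M^2)}n}\right).$$

The proof is in Section 5.4.

### 3.3. Lower bounds on the factor and on the tail

**Theorem 3.3 (Lower bound on the factor).** *Let $\alpha>0$. Assume that $\kappa\ge1$, or that $\kappa<1$ and $\alpha<(1-\kappa^2)^{-1/2}$. There is $\delta>0$, depending only on $\alpha,\gamma,c$, with the following property. For every $n$, there are a finite state space and a dictionary $\{f_1,f_2\}$ such that*
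$$\inf_{\tilde f}\sup_{\mathcal P_c}\mathbb P\Big(\|\tilde f-V\|\ge\alpha\min_{j=1,2}\|f_j-V\|+\delta\Big)\ge\frac25,$$
*where the infimum is over all estimators.*

**Theorem 3.4 (Lower bound with exponential tails).** *Let $\gamma\ge1/2$, $x\ge0$ and $H(\log M+x)\le3n$. There are a finite state space and $M$ models in $\mathcal P_1$, with value functions $f_1,\dots,f_M$, such that*
$$\inf_{\tilde f}\max_j\ \mathbb P_j\left(\|\tilde f-f_j\|\ge\frac1{23}\sqrt{\frac{\log M+x}{n(1-\gamma)^3}}\right)\ge\frac{e^{-x}}{24}.$$

Some restriction on $n$ is necessary, because the zero estimator always has error at most $H$. Both theorems are proved in Section 5.5.

### 3.4. Infinite classes and optimal stopping

Let $\mathcal F$ be any class of functions bounded by $H$. Suppose that it contains a sup-norm $\varepsilon$-net of cardinality $N(\varepsilon)\ge2$. Theorem 3.1, applied to the net, gives
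$$\|\hat f-V\|\le\frac1{\sqrt{1-\kappa^2}}\left(\inf_{f\in\mathcal F}\|f-V\|+\varepsilon+170\,b\sqrt{\frac{x+\log(3N(\varepsilon)^2)}n}\right).$$
Theorem 3.2 gives the corresponding bound for an estimator with values in $\mathcal F$. This covers nonconvex classes such as clipped neural networks with bounded inputs and weights. The computational cost grows with the cardinality of the net.

The factor $(1-\kappa^2)^{-1/2}$ also holds for some nonlinear Bellman equations. Let $\chi:\mathcal X\times[-H,H]\to[-H,H]$ be known, measurable and 1-Lipschitz in its second argument. Define
$$\mathcal Tf(s)=\mathbb E[R+\gamma\chi(X',f(X'))\mid X=s].$$
This operator is a sup-norm contraction on the functions bounded by $H$. Let $V_\chi$ be its fixed point. The choice $\chi(s,y)=\max(G(s),y)$ is the optimal stopping problem of [21], with a payoff $G$ bounded by $H$.

**Proposition 3.2.** *Let $\kappa<1$ and $x>0$. There is an estimator $\tilde f$ such that, for every model in $\mathcal P_c$, with probability at least $1-e^{-x}$,*
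$$\|\tilde f-V_\chi\|\le\frac{\min_j\|f_j-V_\chi\|}{\sqrt{1-\kappa^2}}+\frac{CH}{1-\kappa}\sqrt{\frac{x+\log(3M^2)}n},$$
*where $C$ is an absolute constant.*

The proof, given in Section 5.6, uses a fixed point in place of a convex program.

## 4. Minimax optimality of the factor and of the remainder

**Definition 4.1.** A factor $\alpha$ is *attainable* over $\mathcal P_c$ by a class of estimators if, for each $M$, there is a sequence $\delta_n\to0$ with the following property. For every $n$, every state space and every dictionary of size $M$, some estimator in the class satisfies
$$\inf_{\mathcal P_c}\mathbb P\Big(\|\hat f-V\|\le\alpha\min_j\|f_j-V\|+\delta_n\Big)\ge\frac23.$$

**Proposition 4.1.**

(i) *If $\kappa<1$, the smallest attainable factor is $(1-\kappa^2)^{-1/2}$ for general estimators and $\sqrt{(1+\kappa)/(1-\kappa)}$ for selectors. If $\kappa\ge1$, no factor is attainable.*

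(ii) *Let $c=1$, $\gamma\ge1/2$, $x\ge5$ and $H(\log M+x)\le3n$. For any $\alpha\ge(1-\gamma^2)^{-1/2}$, the best remainder that can be guaranteed in (1.3) for all dictionaries lies between $1/52$ and $241$ times*
$$\sqrt{\frac{\log M+x}{n(1-\gamma)^3}}.$$

*Proof.* Part (i) follows from Theorems 3.1 and 3.2 with $x=\log3$, and from Theorems 2.1 and 3.3.

For the upper bound in (ii), use Theorem 3.1 and $x+\log(3M^2)\le2(x+\log M)$. For the lower bound, use Theorem 3.4 with $x-4$ in place of $x$. We have $e^4/24>1$ and $\log M+x-4\ge(\log M+x)/5$. $\square$

Since $\mathcal P_1\subset\mathcal P_c$, the remainder has the optimal order in $n$, $M$ and $x$ for $c>1$ as well. We have not determined its optimal dependence on $H$ and $\kappa$ in that case. The lower bounds on the factors are specific to independent transitions, since long trajectories would allow regression on observed returns.

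## 5. Proofs

### 5.1. Inequalities in Hilbert space

**Lemma 5.1.** *Let $0<\kappa<1$. Let $e,v,a,a'$ be vectors in a Hilbert space with $\|e-v\|\le\kappa\|e\|$. Put $\beta=(1+\kappa)/(1-\kappa)$ and $y=e-v/(1+\kappa)$. Then:*

(i) $\|v\|^2+(1-\kappa^2)\|e\|^2\le2\langle v,e\rangle$;

(ii) $(1-\kappa^2)\|e\|^2\le\|a\|^2+2\langle v,e-a\rangle$;

(iii) $\|a'\|^2\le\beta\|a\|^2+\dfrac{4\kappa}{1-\kappa}\langle v,e-a\rangle+(1+\kappa)\big(\|a'-y\|^2-\|a-y\|^2\big)$.

*Proof.* Squaring the hypothesis gives (i). Combining (i) with $2\langle v,a\rangle\le\|v\|^2+\|a\|^2$ gives (ii).

For (iii), write $v=e-\kappa p$ with $\|p\|\le\|e\|$, so that $(1+\kappa)y=\kappa(e+p)$. The right side of (iii) minus the left side, divided by $\kappa$, equals
$$\|a'\|^2-2\langle a',e+p\rangle+\beta\|a\|^2-2\beta\langle a,e-p\rangle+\frac4{1-\kappa}\langle e-\kappa p,e\rangle.$$
Completing the squares turns this into
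$$\|a'-e-p\|^2+\beta\|a-e+p\|^2+\frac2{1-\kappa}\big(\|e\|^2-\|p\|^2\big),$$
which is nonnegative. $\square$

### 5.2. Concentration inequalities

We use Bernstein's inequality in the following form (see [4, Section 5.2]). If $W$ is a function of one transition with $|W|\le B$, then with probability at least $1-e^{-u}$,
$$(\mathbb E_n-\mathbb E)W\le\sqrt{\frac{2u\,\mathbb EW^2}n}+\frac{2Bu}{3n}. \tag{5.1}$$

**Proposition 5.1.** *The event $\Omega$ has probability at least $1-\frac23e^{-x}$.*

*Proof.* Fix $j,k$. Let $g=f_k-f_j$, and let $W$ be the variable averaged in (3.3). We claim that
$$\mathbb EW=L_{jk},\qquad|W|\le4H^2,\qquad\mathbb EW^2\le4b^2d_{jk}^2.$$
The first identity is immediate for $c>1$. For $c=1$ it follows from $\mathbb E[f_j(X')g(X')]=\langle f_j,g\rangle$. The bound on $|W|$ follows from $|g|\le2H$ and $1+\gamma H=H$.

For $c>1$, we have $|W|\le2H|g(X)|$. Hence $\mathbb EW^2\le4H^2\|g\|^2\le4b^2d_{jk}^2$.

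For $c=1$, stationarity gives
$$\mathbb E(g(X')-\gamma g(X))^2=(1+\gamma^2)\|g\|^2-2\gamma\langle Pg,g\rangle=2d_{jk}^2-(1-\gamma^2)\|g\|^2.$$
Since $H^2(1-\gamma^2)\ge1$, it follows that
$$\mathbb EW^2\le2H^2\big(2d_{jk}^2-(1-\gamma^2)\|g\|^2\big)+2\|g\|^2\le4H^2d_{jk}^2.$$

This proves the claim. Apply (5.1) to $W$ and to $-W$. Outside an event of probability $2e^{-u}$, we get $|\hat L_{jk}-L_{jk}|\le\tau d_{jk}+\tau^2/3$. A union bound over the $M^2$ pairs completes the proof. $\square$

### 5.3. Value of the game

*Proof of Proposition 3.1.* Let $G_j=\hat\Phi_j+\operatorname{pen}_j$. Identity (3.1), applied to the points $z_k$, gives
$$G_j(\theta)=\sum_k\theta_k\Big(\hat T_{jk}-\frac12\hat d_{jk}^2+\varphi(\hat d_{jk})\Big)+\big(|z_\theta-z_j|-\lambda\big)_+^2.$$
This function is continuous and convex.

We next show that $\sum_j\theta_jG_j(\theta)\le0$ for every $\theta$. As $\hat T$ is antisymmetric, (3.2) gives $\sum_j\theta_j\hat\Phi_j(\theta)=0$. For the penalty, recall that
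$$\varphi(|z|)=\min_{p+q=z}\big\{|p|^2/2+\lambda|q|\big\}.$$
Let $z_k-z_\theta=p_k+q_k$ be optimal decompositions. Then
$$\begin{aligned}\sum_{j,k}\theta_j\theta_k\varphi(\hat d_{jk})&\le\sum_{j,k}\theta_j\theta_k\Big(\frac12|p_j-p_k|^2+\lambda|q_j|+\lambda|q_k|\Big)\\&\le\sum_k\theta_k\big(|p_k|^2+2\lambda|q_k|\big)=2\sum_k\theta_k\varphi(|z_k-z_\theta|).\end{aligned}$$
Hence $\sum_j\theta_j\operatorname{pen}_j(\theta)\le0$.

The function $\sum_j\theta_j'G_j(\theta)$ is continuous on $\Lambda^M\times\Lambda^M$, convex in $\theta$ and linear in $\theta'$. By the minimax theorem,
$$\min_\theta\max_jG_j(\theta)=\max_{\theta'}\min_\theta\sum_j\theta_j'G_j(\theta)\le\max_{\theta'}\sum_j\theta_j'G_j(\theta')\le0.\qquad\square$$

### 5.4. The selector

*Proof of Theorem 3.2.* Keep $j$ and $\rho$ from the proof of Theorem 3.1. Define
$$W_k^\theta=(f_j(X)-Y^\theta)^2-(f_k(X)-Y^\theta)^2.$$
Since $|Y^\theta|\le H$, we have $|W_k^\theta|\le4H^2$ and $\mathbb E(W_k^\theta)^2\le16H^2\|f_k-f_j\|^2$. Moreover $W_k^\theta$ is affine in $\theta$, so it suffices to apply (5.1) at the vertices of the simplex. With probability at least $1-M^2e^{-u}=1-\frac13e^{-x}$,
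$$(\mathbb E_n-\mathbb E)W_k^\theta\le2\tau\|f_k-f_j\|+\tau^2/3\qquad\text{for all }k\text{ and }\theta. \tag{5.2}$$

Assume that (5.2) and $\Omega$ both hold. Apply Lemma 5.1(iii) with
$$e=\hat f-V,\qquad v=Ae,\qquad a=f_j-V,\qquad a'=f_{\hat J}-V,$$
and let $s=\|a'\|\ge\rho$. For fixed $\theta$, the conditional mean of $Y^\theta$ given $X$ is $f_\theta-A(f_\theta-V)/(1+\kappa)$. At $\theta=\hat\theta$, this function is $V+y$. Since $\mathbb E_nW_{\hat J}^{\hat\theta}\ge0$, inequality (5.2) gives
$$\|a'-y\|^2-\|a-y\|^2\le4\tau s+\tau^2/3.$$
Also $\langle v,e-a\rangle=\Phi_j(\hat\theta)$ and $4\kappa/(1-\kappa)\le2\beta$. By (3.11),
$$s^2\le\beta(\rho+4\lambda)^2+8\tau s+\tau^2.$$
Therefore $s\le\sqrt\beta(\rho+4\lambda)+9\tau\le\sqrt\beta(\rho+5\lambda)$. Finally, $5\lambda\le213\,b\sqrt{u/n}$. $\square$

### 5.5. Lower bound theorems

#### 5.5.1. Approximation factors

*Proof of Theorems 2.1 and 3.3.* In the models below, each state displays its future rewards up to a global sign. A sample of isolated transitions does not reveal this sign.

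*The models.* Fix integers $K\ge1$ and $N\ge5n^2$. For $\ell=0,\dots,K$, the states of level $\ell$ are the triples
$$(q,w,\epsilon)\in\{-1,1\}^\ell\times\{1,\dots,N\}\times\{-1,1\}.$$
Let $Z=\sum_{\ell=0}^Kc^\ell$. The measure $\mu$ gives mass $c^\ell/Z$ to level $\ell$ and is uniform within each level. The models are indexed by $\sigma\in\{-1,1\}$ and $\omega\in\{-1,1\}^N$. From a state $(q,w,\epsilon)$ of level $\ell$:

- the reward is $c^{-\ell/2}\omega_w\epsilon$;
- if $\ell\ge1$, the next state is $((q_2,\dots,q_\ell),\,w',\,\sigma q_1\omega_{w'})$, with $w'$ uniform;
- if $\ell=0$, the next state is uniform on level $K$.

For $\ell\ge1$, the uniform law on level $\ell$ is sent to the uniform law on level $\ell-1$. The law of $X'$ thus equals $c\mu$ on the levels below $K$, and it is at most $\mu$ on level $K$. So every model belongs to $\mathcal P_c$.

Substitution in (1.1) shows that $V=r+\sigma p$, where
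$$p(q,w,\epsilon)=c^{-\ell/2}\sum_{k=1}^\ell\kappa^kq_k.$$
We have $|p|\le\gamma H\le\kappa H$ and $\langle r,p\rangle=0$. Moreover $\|r\|=\eta$ and $\|p\|=\eta s_K$, where
$$\eta^2=\frac{K+1}Z,\qquad s_K^2=\frac1{K+1}\sum_{\ell=0}^K\sum_{k=1}^\ell\kappa^{2k}.$$
Neither $\eta$ nor $s_K$ depends on $N$. As $K\to\infty$, $s_K^2$ tends to $\kappa^2/(1-\kappa^2)$ if $\kappa<1$, and to infinity otherwise.

*A symmetry of the posterior.* Draw $(\sigma,\omega)$ uniformly. Let $w_i$ and $w_i'$ be the middle coordinates of $X_i$ and $X_i'$. These $2n$ labels are independent and uniform. Hence the event
$$E=\{w_i\ne w_k'\text{ for all }i,k\}$$
has probability at least $1-n^2/N\ge4/5$.

Fix a sample in $E$. Its likelihood depends on $(\sigma,\omega)$ only through the signs $\omega_{w_i}$ and $\sigma\omega_{w_i'}$. Consider the involution that flips $\sigma$ and every $\omega_w$ with $w\notin\{w_1,\dots,w_n\}$. It preserves these signs, and so it preserves the posterior. In particular, $\sigma$ is uniform under the posterior.

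The involution replaces $V$ by a function $V^*$ that equals $-V$ wherever $w\notin\{w_1,\dots,w_n\}$. Under $\mu$, the conditional second moment of $V$ given $w$ does not depend on $w$. Therefore
$$\|V-V^*\|\ge2\eta\sqrt{(1-n/N)(1+s_K^2)}. \tag{5.3}$$

*General estimators.* Take the dictionary $\{p,-p\}$, whose approximation error is $\eta$. Choose $K$ such that $\sqrt{1+s_K^2}>\alpha$, and let $\delta=\frac\eta2\big(\sqrt{1+s_K^2}-\alpha\big)$. For $N$ large enough, the right side of (5.3) is at least $2(\alpha\eta+\delta)$.

Any function is then at distance at least $\alpha\eta+\delta$ from $V$ or from $V^*$. On $E$, every estimator thus has an error of this size with posterior probability at least $1/2$. Averaging over the prior gives probability at least $2/5$, which proves Theorem 3.3.

*Selectors.* Let $\kappa<1$ and take the dictionary $\{p/\kappa,-p/\kappa\}$. Any selector returns $-\sigma p/\kappa$ with probability at least $\mathbb P(E)/2\ge2/5$. As $K\to\infty$,
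$$\frac{\|V+\sigma p/\kappa\|^2}{\|V-\sigma p/\kappa\|^2}=\frac{1+s_K^2(1+1/\kappa)^2}{1+s_K^2(1-1/\kappa)^2}\longrightarrow\frac{1+\kappa}{1-\kappa}.$$
Choose $K$ such that this ratio exceeds $\alpha^2$. The number $\delta=\|V+\sigma p/\kappa\|-\alpha\|V-\sigma p/\kappa\|$ is then positive, and it does not depend on $N$, $\sigma$ or $\omega$. This proves Theorem 2.1. $\square$

#### 5.5.2. Exponential tails

We use the following result of Kerkyacharian et al. [11, Lemma 3], also stated in [4, Lemma 5.1].

**Lemma 5.2.** *Let $Q_0,\dots,Q_m$ be probability measures, with $m\ge1$, such that $\frac1m\sum_{j=1}^m\mathrm{KL}(Q_j,Q_0)\le\zeta<\infty$. For any disjoint events $E_0,\dots,E_m$,*
$$\max_jQ_j(E_j^c)\ge\tfrac1{12}\min(1,me^{-3\zeta}).$$

*Proof of Theorem 3.4.* As in the tabular lower bound of [3], we perturb a transition probability of order $1/H$. Let
$$a=\sqrt{\frac{H(\log M+x)}{12n}}\le\frac12.$$
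The states are the pairs $(\epsilon,s)\in\{-1,1\}^M\times\{-1,1\}$. The measure $\mu$ is uniform and the reward is $s$. In model $j$, the vector $\epsilon$ stays fixed, and $s$ changes sign with probability $(1+a\epsilon_j)/(2H)$. Then $\mu$ is stationary, and the value function is
$$f_j(\epsilon,s)=\frac{Hs}{1+\gamma+\gamma a\epsilon_j}.$$

For $j\ne k$, we have $\epsilon_j\ne\epsilon_k$ on half of the states. On those states,
$$|f_j-f_k|\ge\frac{2\gamma aH}{(1+\gamma)^2}\ge\frac{4aH}9.$$
Hence the events $E_j=\{\|\tilde f-f_j\|<\sqrt2\,aH/9\}$ are disjoint.

All the flip probabilities lie in $[1/(4H),3/8]$. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence gives
$$\mathrm{KL}(\mathbb P_j,\mathbb P_1)\le\frac n2\cdot\frac{(a/H)^2}{\frac1{4H}\cdot\frac58}\le\frac{4na^2}H=\frac{\log M+x}3.$$
Lemma 5.2 with $m=M-1$ now yields $\max_j\mathbb P_j(E_j^c)\ge e^{-x}/24$. It remains to note that $(\sqrt2\,aH/9)^2=H^3(\log M+x)/(486n)$ and $486<23^2$. $\square$

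### 5.6. Nonlinear Bellman equations

We need two standard facts [6, Chapters 11 and 12].

- *Contraction principle.* Let $\varepsilon_i$ be independent random signs, and let $\phi_i$ be 1-Lipschitz with $\phi_i(0)=0$. For any bounded set of vectors $t$, we have $\mathbb E\sup_t|\sum_i\varepsilon_i\phi_i(t_i)|\le2\,\mathbb E\sup_t|\sum_i\varepsilon_it_i|$.
- *Talagrand's inequality.* Consider a separable class of variables with $|W|\le B$ and $\mathbb EW^2\le\nu^2$, and let $\Delta=\sup_W|(\mathbb E_n-\mathbb E)W|$. With probability at least $1-e^{-u}$, we have $\Delta\le C(\mathbb E\Delta+\nu\sqrt{u/n}+Bu/n)$.

*Proof of Proposition 3.2.* Below, $C$ denotes absolute constants. Let $\|g\|_n^2=\mathbb E_n[g(X)^2]$ and
$$\xi_\theta=f_\theta(X)-R-\gamma\chi(X',f_\theta(X')),$$
so that $|\xi_\theta|\le2H$. For $g=f_k-f_l$, put $\Delta_g=\sup_\theta|(\mathbb E_n-\mathbb E)[\xi_\theta g(X)]|$.

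Extend $\chi$ to all real arguments by clipping. After symmetrization, the only terms not affine in $\theta$ are $\gamma g(X_i)[\chi(X_i',f_\theta(X_i'))-\chi(X_i',0)]$. Each is a 1-Lipschitz function of $g(X_i)f_\theta(X_i')$ that vanishes at zero. The contraction principle therefore leaves only suprema of affine functions of $\theta$. These are attained at vertices, and the maximal inequality for $2M$ Rademacher sums gives
$$\mathbb E\Delta_g\le CH\|g\|\sqrt{\log(2M)/n}.$$

Apply Talagrand's inequality to $\Delta_g$, apply (5.1) to $\pm g(X)^2$, and take a union bound. For this proof, set $\tau=CH\sqrt{u/n}$ with $C$ large enough, and $\lambda=15\tau$. With probability at least $1-e^{-x}$, all the differences $g=f_k-f_l$ satisfy
$$\Delta_g\le\tau\|g\|+\tau^2,\qquad\big|\|g\|_n-\|g\|\big|\le\tau. \tag{5.4}$$

Define $h_k(\theta)=\mathbb E_n[\xi_\theta f_k(X)]+\lambda\|f_k-f_\theta\|_n$. The map that sends $\theta$ to the Euclidean projection of $\theta-h(\theta)$ on $\Lambda^M$ is continuous. By Brouwer's theorem it has a fixed point $\tilde\theta$, which satisfies
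$$\sum_k\tilde\theta_kh_k(\tilde\theta)\le h_j(\tilde\theta)\qquad\text{for all }j.$$
The estimator is $\tilde f=f_{\tilde\theta}$.

Let $j$ minimize $\|f_j-V_\chi\|$, with minimum $\rho$. Put
$$t=\|\tilde f-f_j\|,\qquad\hat t=\|\tilde f-f_j\|_n,\qquad m=\sum_k\tilde\theta_k\|f_k-f_j\|_n.$$
The fixed point inequality and the triangle inequality give
$$\mathbb E_n\big[\xi_{\tilde\theta}\,(\tilde f-f_j)(X)\big]\le2\lambda\hat t-\lambda m.$$
By (5.4), the first bound in (3.7) holds for the norms $\|\cdot\|_n$ and $\|\cdot\|$. Hence (3.9) holds as well. With $v=\tilde f-\mathcal T\tilde f$, we obtain
$$\langle v,\tilde f-f_j\rangle\le2\lambda\hat t-\lambda m+\tau m+2\tau^2\le2\lambda t+2\lambda^2.$$

Let $e=\tilde f-V_\chi$. Since the law of $X'$ is at most $c\mu$, we have $\|e-v\|=\|\mathcal T\tilde f-\mathcal TV_\chi\|\le\kappa\|e\|$. Lemma 5.1(ii) and $t\le\|e\|+\rho$ then give
$$(1-\kappa^2)\|e\|^2\le(\rho+2\lambda)^2+4\lambda\|e\|.$$
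Solving this inequality yields $\|e\|\le\rho/\sqrt{1-\kappa^2}+6\lambda/(1-\kappa)$. $\square$
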